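\documentclass[a4paper,twoside]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\capa}{\mathrm{cap}}

\begin{document}
\title{Trimmed Branching Brownian Motion at Every Cell Size}
\author{Claude}
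\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ branching Brownian particles in $\R^d$ with bounded measurable drift, where each birth triggers the removal of a particle from a most crowded cell of a grid of mesh $\eps_n$. For $d=1$, Atar, Mytnik and Schickentanz proved that, for some unspecified sequence $\eps_n\to0$, the hydrodynamic limit solves a parabolic free obstacle problem. We classify the hydrodynamic limits for all sequences $\eps_n\to0$ and all $d\ge1$. The free obstacle problem, which we show to be well posed in every dimension, arises if and only if $n\eps_n^d\ge n^{-o(1)}$. For smaller cells there are infinitely many further phases, in the $k$-th of which mass is removed in proportion to the $k$-th power of the density. At the scales separating these phases, the removal measure is a mixture of two consecutive powers. The mixing weight is explicit for $d\le2$. In higher dimensions it is in general the throughput of a queue of Brownian customers.
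\end{abstract}

\section{Introduction and Main Results}

Trimmed branching Brownian motion is a population of $n$ diffusing particles in which every birth is paid for by a death in a most crowded cell of a grid. Atar, Mytnik and Schickentanz~\cite{AMS} introduced it on the real line, following the lattice model of~\cite{AMW}. Their main theorem asserts the existence of a null sequence of cell sizes along which the population converges to the solution of a free obstacle problem. In that limit, mass is removed only where the density is maximal.

The sequence in~\cite{AMS} comes from a diagonal argument, so the theorem does not cover any prescribed relation between the population size and the range of competition. In this paper we determine the limit for every such relation, in every dimension.

\subsection*{The Particle System}
Throughout, $b:\R^d\to\R^d$ is bounded and Borel, $u_0$ is a continuous probability density on $\R^d$ vanishing at infinity, and $\eps=\eps_n>0$ tends to $0$. The \emph{cells} are the cubes $\eps(z+[0,1)^d)$, $z\in\Z^d$. The \emph{level} of a configuration is the largest number of particles in a cell.

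Particles labelled $1,\dots,n$ start independently with density $u_0$ and move independently according to
\begin{equation}\label{eq:sde}
\mathrm dY(t)=b(Y(t))\D t+\mathrm dW(t).
\end{equation}
\emph{Events} occur at the times of an independent Poisson process of rate $n$. At an event, a \emph{parent} is chosen uniformly among all particles. Independently, a \emph{victim} is chosen uniformly among the particles in the cells that attain the level. The victim is removed, and a \emph{child}, which inherits its label, is placed at the position of the parent. Since \eqref{eq:sde} has a unique strong solution~\cite{Ver}, this defines a process $(X_i^n(t))_{i\le n}$. For $d=1$ it is the process of~\cite{AMS}.

\subsection*{Empirical and removal measures}
Let $\mu^n_t=\frac1n\sum_i\delta_{X_i^n(t)}$. Let $\beta_t^n$ be the uniform distribution on the particles eligible for removal at time $t$, and put $\beta^n(\mathrm dt,\mathrm dx)=\beta^n_t(\mathrm dx)\D t$. We use the topologies of~\cite{AMS}. Thus $\mu^n$ lies in the Skorokhod space $\DD([0,\infty),\MM_1)$, where $\MM_1$ is the space of probability measures on $\R^d$. The measure $\beta^n$ lies in the space $\MM_{\nearrow1}$ of measures on $[0,\infty)\times\R^d$ with Lebesgue time marginal, equipped with weak convergence on finite horizons. We say that \emph{the system converges to $(u,\beta)$} if $(\mu^n,\beta^n)$ converges in probability to $((u_t(x)\D x)_{t\ge0},\beta)$. Here and below $u_t=u(t,\cdot)$.

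\subsection*{The limiting equations}
Write $\LL=\frac12\Delta+b\cdot\nabla$. The \emph{free obstacle problem} is
\begin{equation}\label{eq:obs}
\dot u=\LL^*u+u-\beta,\qquad u(0,\cdot)=u_0,\qquad \beta\big(\{(t,x):u_t(x)<\|u_t\|_\infty\}\big)=0,
\end{equation}
where the differential equation means
\begin{equation}\label{eq:weak}
\la u_t-u_0,\varphi\ra=\int_0^t\big(\la u_s,\LL\varphi+\varphi\ra-\la\beta_s,\varphi\ra\big)\D s,\qquad t\ge0,\ \varphi\in\CC_c^\infty(\R^d).
\end{equation}
As in~\cite{AMS}, we solve it in $\UU\times\MM_{\nearrow1}$. The class $\UU$ consists of the continuous $u$ such that $u_t\1_{\{|x|>R\}}\to0$ in $L^2$ and in $L^\infty$ as $R\to\infty$, locally uniformly in $t$.

For a bounded probability density $f$, put $f^{[j]}=f^j/\int f^j$. Given an integer $k\ge2$, a number $a\ge0$ and a Lipschitz function $\Phi:[0,\infty)\to[0,1]$, the \emph{power removal equation} is
\begin{equation}\label{eq:pow}
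\dot u=\LL^*u+u-\RR(u),\quad u(0,\cdot)=u_0,\qquad
\RR(f)=f^{[k-1]}+\Phi\Big(a\int f^k\Big)\big(f^{[k]}-f^{[k-1]}\big).
\end{equation}
A solution is a mild solution in $\CC([0,\infty),L^1)$ that is bounded on finite horizons and whose values are probability densities. Its removal measure is $\beta_t(\mathrm dx)=\RR(u_t)(x)\D x$.

\subsection*{The relevant scales}
Set
\[
\lambda=n\eps^d,\qquad \nu=n\eps^2,\qquad a_j^n=\frac{n\lambda^{j-1}}{1+\nu},\quad j\ge1 .
\]
These quantities have the following heuristic meaning. Of order $n\lambda^{j-1}$ sets of $j$ particles share a cell at a given time. They are renewed after a time of order $\eps^2$, during which about $\nu$ particles are removed. If $a_j^n$ is large, such sets are therefore always present. If this holds for $j=k-1$ but not for $j=k$, the victim should come from a randomly chosen cell with $k-1$ particles, whose location has density $u^{[k-1]}$.

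Since $a_1^n\to\infty$, every null sequence $(\eps_n)$ has a subsequence covered by one of the two cases of our main theorem.

\subsection*{Main Results}

\begin{thm}\label{thm:1}
Let $d\ge1$. Problem \eqref{eq:obs} has exactly one solution in $\UU\times\MM_{\nearrow1}$, and \eqref{eq:pow} has exactly one solution.
\begin{enumerate}
\item[(i)] If $a_j^n\to\infty$ for every $j$, the system converges to the solution of \eqref{eq:obs}.
\item[(ii)] If $a_{k-1}^n\to\infty$ and $a_k^n\to a\in[0,\infty)$ for some $k\ge2$, the system converges to the solution of \eqref{eq:pow}. Here $\Phi$ depends only on $(d,k,a)$ and $\Phi(0)=0$. In particular, $\beta_t=u_t^{[k-1]}$ if $a=0$. If $a>0$, then
\[
\Phi(z)=\begin{cases}1-\e^{-z/k!},&\text{if }k(d-2)<d,\\[2pt]
\min\{1,\capa_{d,k}\,z/k!\},&\text{if }k(d-2)>d\text{ and }k\ge3,\end{cases}
\]
where $\capa_{d,k}\in(0,\infty)$ is the capacity defined in \eqref{eq:cap}.
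\end{enumerate}
\end{thm}

In the remaining cases with $a>0$, namely $(d,k)=(3,3)$ and $k=2$, $d\ge4$, the function $\Phi$ is constructed in Lemma~\ref{lem:queue}, but we give no closed formula. For $d\le2$ all limits are explicit. In the setting $d=1$ of~\cite{AMS}, the theorem gives the following picture.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l}
cell size & removal measure $\beta_t$\\\hline
$\eps_n\ge n^{-1-o(1)}$ & carried by the maximizers of $u_t$\\
$n^{-k/(k-1)}\ll\eps_n\ll n^{-(k+1)/k}$, $k\ge2$ & $u_t^{[k]}$\\
$\eps_n\sim\alpha n^{-k/(k-1)}$, $k\ge2$ & $(1-\e^{-y})u_t^{[k]}+\e^{-y}u_t^{[k-1]}$, where $y=\frac{\alpha^{k-1}}{k!}\int u_t^k$\\
$\eps_n\ll n^{-2}$ & $u_t$
\end{tabular}
\end{center}

The classification yields the exact range of validity of the conclusion of \cite[Theorem~1]{AMS}. This range includes sequences for which a typical cell is empty.

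\begin{thm}\label{thm:2}
For every $d$, $b$ and $u_0$, the system converges to the solution of \eqref{eq:obs} if and only if
\begin{equation}\label{eq:thr}
\liminf_{n\to\infty}\frac{\log(n\eps_n^d)}{\log n}\ge0 .
\end{equation}
\end{thm}

\subsection*{Related work}
Selection of extremal particles leads to free boundary problems; see~\cite{DFPS,BBP} for the $N$-BBM and~\cite{BBNP} for Brownian bees. A reaction-diffusion limit for Brownian particles with short-range competition is obtained in~\cite{FH}.

The closest results are those of~\cite{AMW} and~\cite{AMS}. The first treats random walks in any dimension with $b$ and $\nabla b$ Lipschitz, and the second treats bounded measurable $b$ on the line. Both let $n\to\infty$ before $\eps\to0$. Theorem~\ref{thm:1} provides, for the Brownian model in every dimension, the extension to irregular drifts asked for in \cite[Problem~1.8]{AMW}. Our stability estimate is the uniqueness argument of these two papers with an error term retained. The use of a coupling to prove continuity of $u$ comes from~\cite{AMW}.

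For independent points, the maximal cell count is a classical subject~\cite{KSC}, and the density $f^{[2]}$ appears in~\cite{Bay} as the limit law of the location of the smallest spacing of a sample. In our system the crowded cells are precisely those that the dynamics destroys, and this feedback has to be controlled. We use Poisson process approximation in the spirit of~\cite{AGG,DST} and the stability of greedy matching, familiar from~\cite{KVV}. Capacities arise as reaction rates for annihilating Brownian spheres~\cite{Szn}.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation and derives Theorem~\ref{thm:2} from Theorem~\ref{thm:1}. Section~\ref{sec:conc} contains concentration estimates, and Section~\ref{sec:pde} treats the two equations. Section~\ref{sec:small} identifies the removal measure in case (ii). In Section~\ref{sec:final} we prove an approximate complementarity condition in case (i) and then Theorem~\ref{thm:1}.

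\section{Preliminaries and Proof of Theorem~\ref{thm:2}}\label{sec:prelim}

We work on an arbitrary finite horizon $[0,T]$. Constants $c,C>0$ may depend on $d,b,u_0,T$, on the sequence $(\eps_n)$ and on fixed integers $j,k$, but not on $n$. A bound holds \emph{with overwhelming probability} (w.o.p.) if, for every $A$ and with constants depending on $A$, it fails with probability $O(n^{-A})$. Such bounds refer to a fixed time and are uniform in that time. The quantities we estimate have second moments polynomial in $n$, so for one large $A$ the exceptional events contribute $o(1)$ to all expectations.

Let $P_t$ and $p_t(x,y)$ be the semigroup and the jointly continuous transition density of \eqref{eq:sde}, and write $P_t^*\gamma(y)=\int p_t(x,y)\gamma(\mathrm dx)$. Let $Q_t$ be convolution with the Gaussian density $q_t$ of covariance $tI$. For bounded $t$,
\begin{equation}\label{eq:hk}
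|p_t(x,y)-q_t(y-x)|\le C\sqrt t\,q_{2t}(y-x),\qquad |p_t(x,y)-p_t(x,y')|\le Ct^{-d/2-1/4}|y-y'|^{1/2}.
\end{equation}
In particular, $p_t(x,y)\le Cq_{2t}(y-x)$. These standard bounds (cf.~\cite{MPZ}) follow by iterating the identity
\[
p_t(x,y)=q_t(y-x)+\int_0^t\!\!\int p_s(x,z)\,b(z)\cdot\nabla_zq_{t-s}(y-z)\D z\D s
\]
with $|\nabla q_t|\le Ct^{-1/2}q_{2t}$ and $|\nabla q_t(y)-\nabla q_t(y')|\le Ct^{-3/4}|y-y'|^{1/2}(q_{2t}(y)+q_{2t}(y'))$.

As in~\cite{AMS}, we embed the system in one without selection. Each particle has its own Brownian motion and keeps its identity when it gives birth. A victim continues to move and to branch at rate one as a \emph{ghost}, and children of ghosts are ghosts. Let $\AAA_t$ be the set of living particles and $(\FF_t)$ the filtration of the whole system. The members of $\AAA_s$, together with their descendants born after $s$, form the \emph{free system started at $s$}. Given $\FF_s$, it consists of $n$ independent branching diffusions. In particular, the members of $\AAA_s$, followed whether or not they are removed, move independently. A \emph{$j$-set} is a set of $j$ particles. It \emph{meets} at time $v$ if all its members have been born and lie in one cell at that time.

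Finally, note that
\begin{equation}\label{eq:equiv}
\text{\eqref{eq:thr} holds if and only if $a_j^n\to\infty$ for every $j$.}
\end{equation}
Indeed, $a_j^n=\lambda^{j-1}/(\eps^2+n^{-1})$. The denominator tends to $0$, is at least $n^{-1}$, and is at most $2n^{-1/d}$ whenever $\lambda\le1$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Sufficiency follows from \eqref{eq:equiv} and Theorem~\ref{thm:1}(i). If \eqref{eq:thr} fails, Theorem~\ref{thm:1}(ii) applies along a subsequence. Suppose that its limit solves \eqref{eq:obs} with $u\in\UU$. Since $\RR(u_t)>0$ wherever $u_t>0$, for almost every $t$ the function $u_t$ takes only the values $0$ and $\|u_t\|_\infty$. This is impossible for a continuous probability density.
\end{proof}

\section{Concentration}\label{sec:conc}

We begin with upper bounds for the free system.

\begin{lem}\label{lem:free}
Let $0\le s\le t\le T$, let $B$ be a Borel set, and put $g=\int_0^{t-s}\|P_v\1_B\|_\infty\D v$. Let $\bar\kappa$ be the number of particles in $B$ at time $t$ in the free system started at $s$. If $z>0$ and $zg\le c$, then, with $m=\e^{t-s+Czg}\,n\la\mu_s^n,P_{t-s}\1_B\ra$,
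\[
\E[(1+z)^{\bar\kappa}\mid\FF_s]\le\e^{zm},\qquad \p(\bar\kappa\ge j\mid\FF_s)\le m\,\e^{zm}(1+z)^{1-j},\quad j\ge1 .
\]
For $s=0$, the same holds unconditionally with $u_0$ in place of $\mu_0^n$.
\end{lem}
\begin{proof}
Let $w_v=\gamma_vP_{t-v}\1_B$, where $\gamma_v=z\exp\int_v^t(1+2\e^Tz\|P_{t-v'}\1_B\|_\infty)\D v'$. For small $c$ we have $\gamma_v\le2\e^Tz$, and hence $-\dot\gamma_v/\gamma_v\ge1+\|w_v\|_\infty$. The product $Z_v=\prod_i(1+w_v(Y_i(v)))$ over the free system has drift
\[
Z_v\sum_i\Big(\frac{\dot\gamma_v}{\gamma_v}\frac{w_v}{1+w_v}+w_v\Big)(Y_i(v))\le0,
\]
so it is a supermartingale. Since $Z_t=(1+z)^{\bar\kappa}$, the first bound follows, as does its unconditional version. For the second, apply Markov's inequality to $(1+z)^{\bar\kappa}-1$ and use $(1+z)^j-1\ge z(1+z)^{j-1}$.
\end{proof}

For a cube of side $\rho\le1$ we have $g\le C\rho$, and $g\le C\rho^2$ if $d\ge3$. Let $\kappa^*_t(\rho)$ be the largest number of living particles in a cube of the grid of mesh $\rho$. Summing over these cubes gives
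\begin{equation}\label{eq:occ}
\p(\kappa_t^*(\rho)\ge j)\le Cn\,\e^{Czn\rho^d}(1+z)^{1-j}\quad(0<z\le c/\rho,\ j\ge1),\qquad\text{so that}\quad \kappa_t^*(\rho)\le C(n\rho^d+\log n)\ \text{ w.o.p.}
\end{equation}
The constants here do not depend on $j$. For $d\ge3$, take $z=c/(n\rho^d+\rho^2)$, use $z^j\binom{\bar\kappa}{j}\le(1+z)^{\bar\kappa}-1$, and sum over the cubes of side $2\rho$ with corners in $\rho\Z^d$. This gives
\begin{equation}\label{eq:clus}
\E\,\#\{j\text{-sets, ghosts included, of diameter at most $\rho$ at time }t\}\le Cn(n\rho^d+\rho^2)^{j-1}.
\end{equation}
Taking $z$ constant and $R_0$ large shows that $\mu_t^n(\{|x|>R_0\})\le1/4$ w.o.p.

We also record a consequence of independence. Suppose that an event occurs at time $v'\le v$, where $v-v'\le1$, and single out its victim or its child. Fix $R>0$. Given $\FF_{v'}$, the expected number of $i$-sets of other members of $\AAA_{v'-}$ that lie within distance $R\eps$ of this particle at time $v$ is at most
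\begin{equation}\label{eq:nb}
\frac1{i!}\Big(C_R\,\kappa^*_{v'-}(\rho)\,(\eps/\rho)^d\Big)^i,\qquad \rho=\eps\vee\sqrt{v-v'} .
\end{equation}
Indeed, by the Gaussian upper bound, the expression in brackets dominates the expected number of these particles in any ball of radius $R\eps$.

Call a null sequence $r=r_n$ \emph{admissible} if $nr^{d/2}/\log n\to\infty$. Define
\[
U_t^r=P_r^*\mu_t^n,\qquad V_t^r=\e^tP^*_{t+r}\mu_0^n-\int_0^t\e^{t-s}P^*_{t-s+r}\beta_s^n\D s .
\]
Thus $U^r$ is a smoothed particle density, while the pair $(V^r,P_r^*\beta^n)$ satisfies \eqref{eq:weak} exactly, with initial value $U_0^r$.

\begin{lem}\label{lem:conc}
Let $r$ be admissible and $t\le T$. Then $\E[U^r_t\mid\FF_0]=\E[V^r_t\mid\FF_0]$, and w.o.p.
\[
\|U_t^r\|_\infty\le C,\qquad |U_t^r(x)-U_t^r(y)|\le C\Big(\sqrt r+\frac{|x-y|}{\sqrt r}\Big)\ \text{ for all }x,y,\qquad \int_{|x|\le R_0+1}U_t^r\ge\frac12,
\]
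\[
\|U_t^r-V_t^r\|_\infty\le C\zeta,\qquad\text{where }\zeta=\Big(\frac{\log n}{nr^{d/2}}\Big)^{1/2}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:occ}, w.o.p.\ $\|Q_{2r}\mu_t^n\|_\infty\le C$ and $\|P^*_{t+r}\mu_0^n\|_\infty\le C$. Together with \eqref{eq:hk} and the choice of $R_0$, this gives the first line.

Condition on an initial configuration with $\|P^*_{t+r}\mu_0^n\|_\infty\le C$. Fix $y$ and let $f_s=\e^{t-s}p_{t-s+r}(\cdot,y)$. The process
\[
M_s=\la\mu_s^n,f_s\ra-\la\mu_0^n,f_0\ra+\int_0^s\la\beta^n_v,f_v\ra\D v,\qquad s\le t,
\]
is a martingale with $M_t=U_t^r(y)-V_t^r(y)$. Put $M^*=\sup_{s\le t}|M_s|$. Since $f\ge0$,
\begin{equation}\label{eq:self}
\la\mu^n_s,f_s\ra+\int_0^s\la\beta^n_v,f_v\ra\D v\le C+M^*,\qquad s\le t.
\end{equation}
Let $w_s=\vartheta f_s$ with $\vartheta=\pm c\zeta r^{d/2}$, so that $|w_s|\le\zeta$. An event multiplies $Z_s=\prod_{i\le n}(1+w_s(X^n_i(s)))$ by the factor of the parent and divides it by that of the victim. Hence $Z$ has drift $nZ_sG_s$, where
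\[
G_s=\Big\la\mu_s^n,\frac{w_s^2}{1+w_s}\Big\ra-\big(1+\la\mu_s^n,w_s\ra\big)\Big\la\beta_s^n,\frac{w_s}{1+w_s}\Big\ra
=-\la\beta_s^n,w_s\ra+O(\zeta)\la\mu_s^n+\beta_s^n,|w_s|\ra .
\]
By \eqref{eq:self}, the logarithm of the mean-one martingale $Z_sZ_0^{-1}\exp(-n\int_0^sG)$ equals $n\vartheta M_s+O(n|\vartheta|\zeta)(1+M^*)$. We apply the maximal inequality for both signs of $\vartheta$. With probability at least $1-2n^{-A}$,
\[
M^*\le C\zeta(1+M^*)+\frac{A\log n}{n|\vartheta|},\qquad\text{and hence}\qquad M^*\le C_A\zeta .
\]

It remains to take the supremum over $y$. The function $F=U_t^r-V_t^r$ satisfies $\E[|F|\mid\FF_0]\le2\e^tP^*_{t+r}\mu_0^n$, and the square root of the right-hand side has integral at most $C\sqrt n$. Bound $\p(|F(y)|>C_A\zeta\mid\FF_0)$ by the geometric mean of $2n^{-A}$ and of Markov's bound. This shows that $\{|F|>C_A\zeta\}$ has expected volume at most $Cn^{1-A/2}$. By \eqref{eq:hk}, $F$ is $\frac12$-H\"older with constant $Cn^2$. So $\|F\|_\infty>(C_A+1)\zeta$ forces this volume to exceed a fixed negative power of $n$. As $A$ is arbitrary, the proof is complete.
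\end{proof}

\section{Existence and Uniqueness of PDE Solutions}\label{sec:pde}

For a bounded function $V$ and a probability kernel $\gamma$, define the \emph{defect} $\df_t(V,\gamma)=\sup_xV_t(x)-\la\gamma_t,V_t\ra\ge0$. It vanishes for almost every $t$ if $(V,\gamma)$ solves \eqref{eq:obs}.

\begin{prop}\label{prop:stab}
Let $(V,\gamma)$ and $(\tilde V,\tilde\gamma)$ satisfy \eqref{eq:weak} on $[0,T]$, each with its own initial value. Assume that $V$ and $\tilde V$ are bounded, continuous and bounded in $L^2$. Then
\[
\sup_{t\le T}\|V_t-\tilde V_t\|_2^2\le C\Big(\|V_0-\tilde V_0\|_2^2+\int_0^T\big(\df_t(V,\gamma)+\df_t(\tilde V,\tilde\gamma)\big)\D t\Big),
\]
where $C$ depends only on $\|b\|_\infty$ and $T$. In particular, \eqref{eq:obs} has at most one solution in $\UU\times\MM_{\nearrow1}$.
\end{prop}
\begin{proof}
Let $w=V-\tilde V$, and let a superscript $\delta$ denote convolution with an even mollifier. By \eqref{eq:weak}, $t\mapsto w_t^\delta$ is Lipschitz in $L^2$, and
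\begin{align*}
\frac{\mathrm d}{\mathrm dt}\|w^\delta\|_2^2&=-\|\nabla w^\delta\|_2^2+2\la\nabla w^\delta,(bw)^\delta\ra+2\|w^\delta\|_2^2+2\la\tilde\gamma-\gamma,(w^\delta)^\delta\ra\\
&\le(\|b\|_\infty^2+2)\|w\|_2^2+2\la\tilde\gamma-\gamma,(w^\delta)^\delta\ra .
\end{align*}
Integrate in time and let $\delta\to0$ by dominated convergence. Since $\la\tilde\gamma-\gamma,V-\tilde V\ra\le\df(V,\gamma)+\df(\tilde V,\tilde\gamma)$, Gronwall's lemma gives the estimate. Uniqueness follows because $u$ determines $\beta$ through \eqref{eq:weak}.
\end{proof}

For $d=1$, continuity of $u$ is deduced in~\cite{AMS} from the integrability of $\|q_t\|_\infty$ at $t=0$. This is not available for $d\ge2$. We use instead that truncation at a constant height preserves every modulus of continuity.

\begin{prop}\label{prop:exist}
Problem \eqref{eq:obs} has a solution in $\UU\times\MM_{\nearrow1}$ whose values $u_t$ are probability densities.
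\end{prop}
\begin{proof}
Fix $\sigma>0$. Let $u^\sigma$ start from $u_0$ and evolve by $\e^tP_t^*$, except that at each time $j\sigma$, $j\ge1$, it is replaced by $u^\sigma\wedge h_j$. The constant $h_j$ is chosen to restore unit mass. Then $0\le u^\sigma_t\le CQ_{2t}u_0$ for $t\le T$. So these functions are bounded, and their tails are small in $L^1$ and $L^\infty$, uniformly in $\sigma$ and $t$.

Fix $s<t$. For $v\in[s,t]$ put
\[
g_v=\int_s^v\big(Q_{v-v'}u^\sigma_{v'}-\nabla\cdot Q_{v-v'}(bu^\sigma_{v'})\big)\D v',\qquad\text{so that}\quad\|g_v\|_\infty\le C\sqrt{t-s}.
\]
The function $u^\sigma-g$ follows the heat flow and is truncated at $h_j-g_{j\sigma}$ at the times $j\sigma$. Let $z$ start from $u_s^\sigma$ at time $s$, follow the heat flow and be truncated at $h_j$. Induction over the truncations gives $\|u^\sigma_v-g_v-z_v\|_\infty\le\sup_{v'}\|g_{v'}\|_\infty$. Hence $\|u_t^\sigma-z_t\|_\infty\le C\sqrt{t-s}$. Truncation at a constant is $1$-Lipschitz, so for any Markovian coupling $(B,B')$ of Brownian motions started at $x$ and $y$,
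\[
|z_t(x)-z_t(y)|\le\E|u_s^\sigma(B_{t-s})-u_s^\sigma(B'_{t-s})| .
\]
If $t>|x-y|$, take $t-s=|x-y|$ and the reflection coupling, which fails to couple with probability at most $|x-y|/\sqrt{t-s}$. Otherwise take $s=0$ and the synchronous coupling. With $\omega_0$ the modulus of continuity of $u_0$, we obtain
\[
|u_t^\sigma(x)-u_t^\sigma(y)|\le C|x-y|^{1/2}+\omega_0(|x-y|).
\]

Let $\beta^\sigma$ be the space-time measure of the removed mass. It has mass $\e^\sigma-1$ at each time $j\sigma$, carried by the maximizers of $u^\sigma_{j\sigma}$. By the tail bounds, these maximizers lie in a fixed compact set. The pair $(u^\sigma,\beta^\sigma)$ satisfies \eqref{eq:weak}, with the last term read as $\int_{[0,t]\times\R^d}\varphi\D\beta^\sigma$. In particular $|\la u_t^\sigma-u_s^\sigma,\varphi\ra|\le C_\varphi(t-s+\sigma)$. Taking for $\varphi$ the translates of a mollifier, we see that $u^\sigma$ is asymptotically equicontinuous in time as well. Along a sequence $\sigma\to0$, therefore, $u^\sigma\to u\in\UU$ uniformly and $\beta^\sigma\to\beta\in\MM_{\nearrow1}$ weakly, on every finite horizon. The unit mass, \eqref{eq:weak} and the identity $\int(\|u^\sigma_t\|_\infty-u^\sigma_t(x))\D\beta^\sigma=0$ all pass to the limit.
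\end{proof}

For $f\in L^1$ and $M\ge1$, define $\RR_M(f)$ by replacing, in the formula for $\RR$, the function $f$ by $f^+\wedge M$ and each denominator by its maximum with $1/M$. The map $\RR_M$ is Lipschitz on $L^1$, and
\[
0\le\RR_M(f)\le M^kf^+,\qquad\|\RR_M(f)\|_1\le1 .
\]

\begin{lem}\label{lem:pow}
Equation \eqref{eq:pow} has a unique solution. For large $M$ it satisfies $\RR(u_t)=\RR_M(u_t)$ on $[0,T]$.
\end{lem}
\begin{proof}
Picard iteration gives a unique $u\in\CC([0,T],L^1)$ with $u_t=\e^tP_t^*u_0-\int_0^t\e^{t-s}P^*_{t-s}\RR_M(u_s)\D s$. As $\RR_M(u)$ is the product of $u$ and a bounded nonnegative function, the Feynman--Kac formula yields $0\le u_t\le\e^tP_t^*u_0$. The bound $\|\RR_M\|_1\le1$ yields $\int u_t\ge1$. Thus $u_t$ is bounded and has mass at least $1/2$ in a fixed ball, independently of $M$. For large $M$ the truncations are therefore inactive, and then $\int u_t=1$. Every solution of \eqref{eq:pow} obeys the same bounds, so it coincides with $u$.
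\end{proof}

\section{The Removal Measure for Small Cells}\label{sec:small}

In this section we assume the hypothesis of Theorem~\ref{thm:1}(ii). Then $\lambda\le n^{-c_1}$ for some $c_1>0$. If $d\le2$, then $\nu\le\lambda\to0$. If $d\ge3$ and $a>0$, the identity
\[
a_k^n=\frac{\nu^{d(k-1)/2}}{1+\nu}\,n^{(d-k(d-2))/2}
\]
shows that $\nu$ tends to a limit $\nu_\infty$ determined by $(d,k,a)$. This limit is zero, positive and finite, or infinite, according as $k(d-2)$ is less than, equal to, or greater than $d$. If $a=0$, we may assume $\nu\to\nu_\infty\in[0,\infty]$ by passing to subsequences, since \eqref{eq:pow} then involves only $\Phi(0)=0$. We put $\Phi(z)=1-\e^{-z/k!}$ if $\nu_\infty=0$, and take $\Phi$ from Lemma~\ref{lem:queue} otherwise. Let $\tau=n^{-1/d}$. This sequence is admissible, and $\eps^2/\tau\le n^{-1/d}$.

\begin{prop}\label{prop:small}
For every bounded Lipschitz $\psi$, we have $\int_0^T\la\beta_s^n-\RR(U_s^\tau),\psi\ra\D s\to0$ in probability.
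\end{prop}

We need three lemmas. The first bounds the effect of recent births and removals.

\begin{lem}\label{lem:repl}
Fix $j\ge1$ and $R>0$, and let $s\le t\le v\le s+2\tau$. Consider the $j$-sets that have diameter at most $R\eps$ at time $v$ and are contained in exactly one of $\AAA_s$ and $\AAA_t$. Uniformly in $s,t,v$, their expected number is at most
\[
o(n\lambda^{j-1}+1)+C_R\,\nu\,\big(1+(v-t)/\eps^2\big)^{-1/8}.
\]
\end{lem}
\begin{proof}
Such a set consists of the victim or the child of an event at some time $v'\in(s,t]$ and of $j-1$ other members of $\AAA_{v'-}$. For $\eps\le\rho\le1$ we have, w.o.p.,
\[
\kappa^*_{v'}(\rho)\le C\big(n\rho^d+(\rho/\eps)^{1/4}\big).
\]
Indeed, if $\rho/\eps\le n^{c_1/(2d)}$, then \eqref{eq:occ} with $z$ a small power of $n$ gives $\kappa^*_{v'}(\rho)\le C$. Otherwise $\log n\le C(\rho/\eps)^{1/4}$. By \eqref{eq:nb}, the expected number is thus at most
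\[
C_Rn\tau\lambda^{j-1}+C_Rn\int_{v-t}^{2\tau}\big(1\wedge\eps/\sqrt\sigma\big)^{\chi}\D\sigma+o(1),\qquad\chi=(d-\tfrac14)(j-1).
\]
If $d(j-1)\ge3$, then $\chi\ge9/4$ and the claim follows. Otherwise $\chi<2$, and the middle term is $o(n\eps^\chi)$. Here $n\eps^\chi\le n\lambda^{j-1}$ if $j=1$ or $\eps\ge n^{-4}$, and $n\eps^\chi\le1$ in the remaining case.
\end{proof}

The second lemma is a form of the Chen--Stein bound; compare~\cite{AGG,DST}.

\begin{lem}\label{lem:poi}
Let $Y_1,\dots,Y_n$ be independent. For each $k$-subset $\alpha$ of $\{1,\dots,n\}$, let the indicator $I_\alpha$ and the mark $Z_\alpha$ be functions of $(Y_i)_{i\in\alpha}$ and of a private independent random variable. Put $\xi=\sum_\alpha I_\alpha\delta_{Z_\alpha}$ and
\[
\Theta=\sum_{\alpha\cap\alpha'\ne\emptyset}\big(\E I_\alpha\,\E I_{\alpha'}+\1_{\{\alpha\ne\alpha'\}}\E[I_\alpha I_{\alpha'}]\big).
\]
Let $\Pi$ be a finite Poisson process, and let the functional $H$ change by at most $1$ when a point is added. Then
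$|\E H(\xi)-\E H(\Pi)|\le2\Theta+\|\E\xi-\E\Pi\|_{\rm TV}$.
\end{lem}
\begin{proof}
By coupling Poisson processes, we may assume $\E\Pi=\E\xi$. Let $\xi_p$ be the sum of a $p$-thinning of $\xi$ and an independent Poisson process of mean $(1-p)\E\xi$. Write $\nabla_zH(\cdot)=H(\cdot+\delta_z)-H(\cdot)$. Then
\[
\frac{\mathrm d}{\mathrm dp}\E H(\xi_p)=\sum_\alpha\Big(\E\big[I_\alpha\nabla_{Z_\alpha}H(\xi_p^{\alpha})\big]-\E\big[I'_\alpha\nabla_{Z'_\alpha}H(\xi_p)\big]\Big),
\]
where $\xi_p^\alpha$ omits the point indexed by $\alpha$, and $(I'_\alpha,Z'_\alpha)$ is an independent copy of $(I_\alpha,Z_\alpha)$. The two expectations become equal once all points indexed by sets intersecting $\alpha$ are omitted. Each omission changes $\nabla_zH$ by at most $2$, so the derivative is bounded by $2\Theta$.
\end{proof}

The third lemma concerns the queue that describes the crowded cells when $\nu_\infty>0$, and hence $d\ge3$. Let $E=(\R^d)^k/\Z^d$, where $\Z^d$ translates all $k$ points simultaneously. Let $D\subset E$ be the set where all $k$ points lie in the same unit cell. Let $\Lambda$ be the $\sigma$-finite law of Brownian motion on $E$ started from Lebesgue measure. The \emph{arrival time} of a path is the time of its first visit to $\overline D$. We will use the cone property of the cube $D$: from any point of $\overline D$, Brownian motion lies in the interior of $D$ at any given time in $(0,1]$ with probability at least $c$.

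Let $A(x)$ be the $\Lambda$-measure of the paths that arrive by time $x$. By stationarity, $A(x+y)-A(x)$ is the measure of the paths that visit $\overline D$ during $(0,y]$ but not during $[-x,0]$. This decreases in $x$, so $A$ is concave, and we define
\begin{equation}\label{eq:cap}
\capa_{d,k}=\lim_{x\to\infty}A(x)/x<\infty .
\end{equation}
Since $d(k-1)\ge3$, the expected time spent in $D$ after arrival is bounded. This gives $x\le CA(x)$, so $\capa_{d,k}>0$.

The queue $\mathsf Q(\nu,L,z)$ runs on $[0,L]$. Its \emph{service times} form a Poisson process of rate $\nu$, and its customers are independent Brownian motions on $E$. \emph{Regular} customers start at time $0$ from a Poisson process of intensity $(1+\nu)z/k!$. If $k=2$, then immediately after each service time a \emph{sibling} customer starts from $(y,y)$, with $y$ uniform in $[0,1)^d$. At each service time, a uniformly chosen unserved customer located in $D$ is served. If there is none, the service time is \emph{idle}. Let $\Phi_{\nu,L}(z)\in[0,1]$ be the expected number of regular customers served, divided by $\nu L$.

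We realize each uniform choice by an independent random ranking of all customers. With the rankings fixed, and whatever the times at which the customers are available, the following holds:
\begin{equation}\label{eq:greedy}
\parbox{0.85\textwidth}{\it Deleting a service time, deleting a customer, or making a customer unavailable from some time on changes the set of served customers by at most two elements.}
\end{equation}
Indeed, after the change, one of the two systems has at most one waiting customer more than the other, and the waiting sets otherwise agree. At a later service time, either both systems make the same choice, or the larger one serves its extra customer. In both cases this relation persists.

\begin{lem}\label{lem:queue}
Let $\nu\to\nu_\infty\in(0,\infty]$. There are a Lipschitz function $\Phi:[0,\infty)\to[0,1]$ with $\Phi(0)=0$ and a sequence $L_i\to\infty$, depending only on $(d,k,\nu_\infty)$, such that
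\[
\lim_{i\to\infty}\limsup_{\nu\to\nu_\infty}\sup_{z\le R}|\Phi_{\nu,L_i}(z)-\Phi(z)|=0,\qquad R>0 .
\]
If $\nu_\infty=\infty$ and $k\ge3$, then $\Phi(z)=\min\{1,\capa_{d,k}z/k!\}$.
\end{lem}
\begin{proof}
By \eqref{eq:greedy} and $A(L)\le CL$, the functions $\Phi_{\nu,L}$ are uniformly Lipschitz for $L\ge1$ and $\nu\ge c$. They vanish at $0$. If $\Phi_{\nu,L}(z)$ converges as $\nu\to\nu_\infty$ for all $L$ and $z>0$, the first assertion follows from the Arzel\`a--Ascoli theorem. For $\nu_\infty<\infty$, this convergence is a consequence of \eqref{eq:greedy}. So let $\nu\to\infty$.

\emph{The case $k=2$.} Let $F_x$ be $\nu^{-1}$ times the counting measure of the unserved customers in $D$ at time $x$, marked by their type, and let $|F_x|$ be its mass. We claim that there is $c_z>0$ such that $\p(|F_x|\ge c_z)\to1$ for every $x$. Consider the customers that arrive or are born during $(x-\sigma,x]$ and lie in $D$ at time $x$. Asymptotically, at least $cz\sigma\nu$ of them are regular, by the cone property. At least $(1-\delta_\sigma)\sigma\nu$ of them are siblings, where $\delta_\sigma\to0$ as $\sigma\to0$. At most $(1+o(1))\sigma\nu$ of them have been served. Choosing $\sigma<z/4$ small proves the claim for $x\ge\sigma$. For $x<\sigma$, we have $|F_x|\ge z/2-\sigma-o(1)$.

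Let $f$ be a function of position and type with $|f|\le\1_D$. Its sum over all customers at time $x$, served or not, divided by $\nu$, converges in $L^2$ to a deterministic value $\bar F_x(f)$, uniformly in $f$. Served customers continue as independent Brownian motions, whose semigroup we denote by $Q^E$. Subtracting their contribution, and discarding martingales of variance $O(1/\nu)$, gives
\[
\la F_x,f\ra=\bar F_x(f)-\int_0^x\frac{\la F_y,Q^E_{x-y}f\ra}{|F_y|\vee c_z}\D y+o(1)
\]
in $L^1$, uniformly in $f$ and $x$. For two independent queues with parameters $\nu,\nu'\to\infty$, the function $g(x)=\sup_f\E|\la F_x-F'_x,f\ra|$ therefore satisfies $g(x)\le o(1)+2c_z^{-1}\int_0^xg$. So $g\to0$. Since $\Phi_{\nu,L}(z)$ is the time average of the expected proportion of regular customers in $F_x$, it converges.

\emph{The case $k\ge3$.} Counting service times and arrivals gives $\limsup_\nu\Phi_{\nu,L}(z)\le\min\{1,zA(L)/(k!L)\}$. It suffices to show $\liminf_\nu\Phi_{\nu,L}(z)\ge\min\{1,\capa_{d,k}z/k!\}$.

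Passing to a subsequence, we may assume that the empirical measures of the service times and of the pairs (arrival time, path), divided by $\nu$, converge weakly almost surely to their deterministic limits. Fix such an outcome. Take any further subsequence along which the set of idle times, with $L$ added, converges in the Hausdorff metric to a closed set $Z$. Let $Z_\sigma$ be the $\sigma$-neighbourhood of $Z$ in $[0,L]$. For large $\nu$, no service time outside $Z_\sigma$ is idle.

For $m>1/\sigma$, let $O_m$ be the set of pairs $(x,\omega)$ for which there is $y\in Z\cap(x,x+\sigma)$ such that $[y-\frac1m,y+\frac1m]\subset[0,L]$ and $\omega$ stays in the interior of $D$ on this interval. The set $O_m$ is open. For large $\nu$, every such interval contains an idle time. So every customer in $O_m$ is served, at a time in $Z_\sigma$.

Now suppose that a path arrives at a time that is a limit from the right of points of $Z$. By the strong Markov property, the cone property and Blumenthal's law, it belongs to $\bigcup_mO_m$ almost surely. All but countably many points of $Z$ are such limits, and $\mathrm dA\ge\capa_{d,k}\D x$. Hence the lower limit of $\nu^{-1}$ times the number of served customers is at least
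\[
L-|Z_\sigma|+\capa_{d,k}\frac z{k!}|Z| .
\]
As $\sigma\to0$ we have $|Z_\sigma|\to|Z|$, and the bound becomes at least $L\min\{1,\capa_{d,k}z/k!\}$. Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Fix $s>0$ and $L\ge1$. Put $t=s+\tau$, $J=[t,t+L\eps^2]$ and $U=U_s^\tau$. We call the members of $\AAA_s$ \emph{founders}. Conditional statements given $\FF_s$ are made on the event of Lemma~\ref{lem:conc}, where $c\le\int U^j\le C$. Terms $o(\cdot)$ refer to fixed $L$, and functions are evaluated on a cell at its corner. Let
\[
\bar\psi=\psi-\la U^{[k-1]},\psi\ra,\qquad \Xi_s=\frac1{|J|}\int_J\la\beta_v^n,\psi\ra\D v .
\]
We will prove
\begin{equation}\label{eq:goal}
\limsup_{n\to\infty}\E\big|\E[\Xi_s\mid\FF_s]-\la\RR(U),\psi\ra\big|\le\delta_L,
\end{equation}
where $\delta_L$ does not depend on $s$ and tends to $0$ along a sequence of values of $L$. This suffices. Indeed, the bounded variables $\Xi_s-\E[\Xi_s\mid\FF_s]$ are orthogonal at distances greater than $2\tau$, so their time integral tends to $0$ in $L^2$. Moreover $\int_0^T(\Xi_s-\la\beta_s^n,\psi\ra)\D s=O(\tau)$. In \eqref{eq:goal} we may replace $\psi$ by $\bar\psi$, for which $\la\RR(U),\bar\psi\ra=\Phi(a\int U^k)\la U^{[k]},\bar\psi\ra$.

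\medskip\noindent\emph{Step 1: Levels below $k$.}
Fix $v\in J$ and $j\ge1$, and condition on $\FF_s$. The founders occupy cells independently at time $v$. Each lies in a given cell $\Gamma$ with probability at most $p_*=C\eps^d\tau^{-d/2}=C\lambda n^{-1/2}$, and these probabilities sum to $m_\Gamma=n\int_\Gamma P^*_{v-t}U\le C\lambda$. The expected number of $j$-sets of founders in $\Gamma$ is thus $m_\Gamma^j/j!+O(p_*m_\Gamma^{j-1})$, with no error for $j=1$. By \eqref{eq:hk}, the cell averages of $P^*_{v-t}U$ differ from $U$ by $O(n^{-c})$ in $L^1$.

Hence the point process of the cells in which $j$-sets of founders meet at time $v$ has mean measure
\begin{equation}\label{eq:mean}
\Gamma\mapsto\frac{n\lambda^{j-1}}{j!}\int_\Gamma U^j,\qquad\text{up to $o(n\lambda^{j-1})$ in total variation.}
\end{equation}
Two distinct intersecting $j$-sets that both meet put at least $j+1$ founders in one cell. Also, each founder belongs to at most $C\lambda^{j-1}$ meeting $j$-sets on average. So for $j\ge2$, the quantity $\Theta$ of Lemma~\ref{lem:poi} is at most $Cn\lambda^j$. For every $j\ge1$, the sum of a bounded function over the point process has variance at most $Cn\lambda^{j-1}$.

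Take $j=k-1$, and note that $n\lambda^{k-2}=a^n_{k-1}(1+\nu)\gg1+\nu$. Lemma~\ref{lem:repl}, applied to $\AAA_s$ and $\AAA_v$, transfers the resulting law of large numbers from the founders to the living particles. With probability tending to one, at least $cn\lambda^{k-2}$ living $(k-1)$-sets therefore meet at time $v$, and the average of $\bar\psi$ over them is $\la U^{[k-1]},\bar\psi\ra+o(1)=o(1)$. Thus
\begin{equation}\label{eq:low}
\1_{\{\text{level at time }v\text{ is}\,<k\}}\la\beta_v^n,\bar\psi\ra\to0\quad\text{in probability.}
\end{equation}

\medskip\noindent\emph{Step 2: The case $\nu_\infty=0$.}
Here $n\lambda^{k-1}\to a$ and $n\lambda^k\to0$. Apply Lemma~\ref{lem:repl} and \eqref{eq:mean} with $j=k$ and $j=k+1$. With probability tending to one, the level at time $v$ is at most $k$, and the living $k$-sets that meet are exactly the $k$-sets of founders that meet. Let $\xi$ be the point process of the cells of the latter. By \eqref{eq:low}, $\la\beta_v^n,\bar\psi\ra-H(\xi)\to0$ in probability, where $H(\xi)=\la\xi,\bar\psi\ra/\la\xi,1\ra$ and $H(0)=0$. Lemma~\ref{lem:poi} gives
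\[
\E[H(\xi)\mid\FF_s]=\Big(1-\exp\Big(-\frac a{k!}\int U^k\Big)\Big)\la U^{[k]},\bar\psi\ra+o(1).
\]
This is \eqref{eq:goal} with $\delta_L=0$, and it completes the proof for $d\le2$.

\medskip\noindent\emph{Step 3: Reduction to a queue when $\nu_\infty>0$.}
Now $d\ge3$ and $n\lambda^{k-1}\le C\nu$. A \emph{candidate} is a $k$-set that meets during $J$ and whose members are simultaneously alive at some time in $J$. At an event of level $k$, we choose the victim by picking the top-ranked living $k$-set that meets, and then a uniform member of it. We say that this set is served. If a candidate first loses a member at an event where it is not served, we say that it is \emph{withdrawn} at that event. The served sets are then those of a queue whose customers are the candidates. A candidate is available when it meets, unless it has been withdrawn, and the service times are the events in $J$ of level at most $k$. We simplify this queue by means of \eqref{eq:greedy}.

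Let $\rho=\eps\log n$. W.o.p., no ancestral line oscillates by more than $\rho$ during $J$. Call a set of diameter at most $6\rho$ at the end of $J$ a \emph{cluster}. By \eqref{eq:clus}, the expected number of clusters of any fixed size greater than $k$ is at most $n(\lambda+\eps^2)^k\log^Cn=o(\nu)$. The expected number of $k$-sets of diameter at most $6\rho$ at a given time is at most $n(\lambda+\eps^2)^{k-1}\log^Cn=o(n\lambda^{k-2})$. For $k\ge3$ this uses $\eps^2\le\lambda^{k-2}\le\lambda$. Consequently, each of the following has expected number $o(\nu)$.
\begin{enumerate}
\item[(a)] Events in $J$ of level greater than $k$. Each yields a $(k+1)$-cluster of living particles containing its victim, and these clusters are distinct.
\item[(b)] Candidates contained in a $(k+1)$-cluster. These include all candidates that intersect another candidate, and all candidates withdrawn at an event of level at least $k$. The other candidates are disjoint, so each event withdraws at most one of them and creates at most one of them.
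\item[(c)] Other candidates that are withdrawn. This happens at an event of level less than $k$ whose victim belongs to a living $k$-set of diameter at most $6\rho$. By Step 1, there are at least $cn\lambda^{k-2}$ eligible victims with probability tending to one. So the probability per event is $o(1)$.
\item[(d)] Other candidates whose youngest member is born during $J$, except for parent--child pairs when $k=2$. At that birth, another living particle lies within distance $6\rho$ of the parent. By \eqref{eq:clus} with $j=2$, the probability per event is $o(1)$.
\end{enumerate}

The remaining candidates are subsets of $\AAA_t$ or parent--child pairs. Next we replace $\AAA_t$ by $\AAA_s$. For a suitable $R$, a set that meets keeps diameter at most $R\eps$ for the following $\eps^2$ time units with probability at least $1/2$. Integrate the bound of Lemma~\ref{lem:repl} over $v\in[t,t+(L+1)\eps^2]$ and divide by $\eps^2/2$. The expected number of $k$-sets that meet during $J$ and lie in exactly one of $\AAA_s$ and $\AAA_t$ is then at most $o(\nu)+C\nu L^{7/8}$, with $C$ independent of $L$. Finally, for $k=2$, the probability per event that the parent is not a founder, or is itself the victim, is $O(\tau)$.

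So $o(\nu)+C\nu L^{7/8}$ changes of the kind \eqref{eq:greedy}, on average, lead to the following queue. Its service times are all events in $J$, and nobody is withdrawn. Its customers are the $k$-sets of founders that meet during $J$. If $k=2$, each event adds a further customer, consisting of a uniformly chosen founder and an independently driven child started at its position. Given $\FF_s$, the founders' paths, the event times, these uniform choices, the children's noises and the rankings are independent.

\medskip\noindent\emph{Step 4: Poisson approximation of the customers.}
Condition on $\FF_s$. Order each $k$-set of founders at random and mark it by $(\Gamma,\omega)$. Here $\Gamma$ is the cell of its first member at time $t$, and $\omega(x)\in E$ is the vector of its positions at time $t+\eps^2x$, divided by $\eps$. We claim that the marks of the sets that meet during $J$ have mean measure
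\begin{equation}\label{eq:prod}
\frac{n\lambda^{k-1}}{k!}\Big(\int_\Gamma U^k\Big)\,\Lambda(\mathrm d\omega),\qquad\text{restricted to paths arriving by time }L,
\end{equation}
up to $o(\nu)$ in total variation.

By Gaussian tail bounds, initial configurations of diameter greater than $3\rho$ are negligible for both measures. The others occupy volume at most $\log^Cn$ in $E$. On them, the mean density of the ordered positions at time $t$ is
\[
\frac{n^k}{k!}\Big(\prod_{l\le k}U(x_l)+O(n^{-1/2})\,U(x_1)\Big)=\frac{n^k}{k!}\Big(U(x_1)^k+O(n^{-c})\,U(x_1)\Big).
\]
The first error comes from repeated founders, and the second from the oscillation bound of Lemma~\ref{lem:conc}. Replacing $U^k$ by its cell averages costs $O(n^{-c})$ in $L^1$. By Girsanov's theorem, removing the drift changes the law of the paths by $O(\eps\sqrt L)$ in total variation. These polynomially small errors absorb the factor $\log^Cn$, which proves the claim.

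For these customers $\Theta=o(\nu)$. Indeed, the union of two distinct intersecting customers is a cluster of size greater than $k$, and the products of expectations sum to at most $n(\lambda^{k-1}\log^Cn)^2+o(1)$.

If $k=2$, discard the founder pairs that contain a chosen parent, and the parent--child pairs whose parent is chosen more than once. Their expected number is at most $\nu\eps^2\log^Cn=o(\nu)$. Given the choices of parents, the remaining parent--child pairs are independent of each other and of the remaining founder pairs. At a cost of $o(\nu)$ changes, we may therefore give every parent an independent path whose position at time $v$ has density $P^*_{v-t}U$. At the same cost, we may replace this density by the cell averages of $U$ and remove the drift. These pairs are now the sibling customers, with independent cells of law $\int_\Gamma U$.

Let $H$ be the sum of $\bar\psi(\Gamma)$ over the served customers, averaged over event times, rankings and siblings. By \eqref{eq:greedy}, it changes by at most $C$ when a founder set is added. By Lemma~\ref{lem:poi}, we may replace the founder sets by a Poisson process with mean \eqref{eq:prod}, at a cost of $o(\nu)$. The result is the queue $\mathsf Q(\nu,L,a_k^n\int U^k)$. Because \eqref{eq:prod} is a product measure, its regular customers carry independent cells of law $\int_\Gamma U^{[k]}$, which do not influence the service. The siblings contribute $o(\nu)$, since $\la U,\bar\psi\ra=0$ when $k=2$.

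Now $n\int_J\la\beta_v^n,\bar\psi\ra\D v$ is the compensator of the sum of $\bar\psi$ over the victims in $J$. Levels below $k$ are covered by \eqref{eq:low}, and levels above $k$ by (a). At level $k$, the victim lies within $C\rho$ of the cell marking the served customer. Dividing by $\nu L$, we obtain
\[
\E\Big[\frac1{|J|}\int_J\la\beta_v^n,\bar\psi\ra\D v\,\Big|\,\FF_s\Big]=\Phi_{\nu,L}\Big(a_k^n\int U^k\Big)\la U^{[k]},\bar\psi\ra
\]
up to an error of at most $o(1)+CL^{-1/8}$ in $L^1$. Lemma~\ref{lem:queue} yields \eqref{eq:goal}.
\end{proof}

\section{Complementarity Condition and Proof of Theorem~\ref{thm:1}}\label{sec:final}

In view of Proposition~\ref{prop:stab}, case (i) rests on the following statement.

\begin{prop}\label{prop:comp}
Assume \eqref{eq:thr}, and suppose that $\lambda/\log n$ either tends to infinity or is bounded. Then there is an admissible $r$ such that $\df_t=\df_t(V^r,P_r^*\beta^n)$ satisfies $\E\int_0^T\df_t\D t\to0$.
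\end{prop}

We first show that at most times the maximum of the smoothed density is not a narrow peak.

\begin{lem}\label{lem:plateau}
For admissible $r$ and $0<\delta\le1$,
\[
\limsup_{n\to\infty}\E\int_0^T\big(\|U_t^r\|_\infty-\|Q_\delta U_t^r\|_\infty\big)\D t\le C\sqrt\delta .
\]
\end{lem}
\begin{proof}
By the definition of $V=V^r$ and \eqref{eq:hk}, we have $V_{t+\delta}\le\e^\delta P^*_\delta V_t\le Q_\delta V_t+C\sqrt\delta\|V_t\|_\infty$. Hence
\[
\sup V_t-\sup Q_\delta V_t\le\sup V_t-\sup V_{t+\delta}+C\sqrt\delta\,\|V_t\|_\infty .
\]
The time integral of the right-hand side telescopes. By Lemma~\ref{lem:conc}, $\E\|V_t\|_\infty\le C$ and $\E\|U^r_t-V_t\|_\infty\to0$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp} when $\lambda/\log n\to\infty$]
Take $r=\eps^2(\log n/\lambda)^{1/d}$, which is admissible and $o(\eps^2)$. Let $\kappa$ be the level at time $t$. For a cell $\Gamma$ attaining it, let $f=\sum_{X_i^n(t)\in\Gamma}p_r(X^n_i(t),\cdot)$. This function has mass $(1-o(1))\kappa$ in a cube of volume $(1+o(1))\eps^d$. By the Cauchy--Schwarz inequality,
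\[
\frac1\kappa\la f,U_t^r\ra\ge\frac{\|f\|_2^2}{n\kappa}\ge(1-o(1))\frac\kappa\lambda .
\]
On the other hand, for fixed $\delta$,
\[
Q_\delta U_t^r(y)\le\frac\kappa n\sum_\Gamma\sup_\Gamma P_r\big(q_\delta(\cdot-y)\big)\le(1+o(1))\frac\kappa\lambda .
\]
Averaging over the maximal cells gives $\la P_r^*\beta_t^n,U_t^r\ra\ge(1-o(1))\|Q_\delta U_t^r\|_\infty$. Apply Lemmas~\ref{lem:conc} and~\ref{lem:plateau} and let $\delta\to0$.
\end{proof}

In the remaining range the cell counts do not approximate the density uniformly. We compare their upper tails instead.

\begin{proof}[Proof of Proposition~\ref{prop:comp} when $n^{-o(1)}\le\lambda\le C\log n$]
Let
\[
\tau=(n^{-1}\log^3n)^{2/d},\qquad r=\tau^{1/d}.
\]
Both sequences are admissible and at most $n^{-c}$, and $\eps^2=o(\tau)$. Fix $s>0$ and small $\eta,\delta>0$. Constants without a subscript do not depend on $\eta$ or $\delta$. Put $t=s+\tau$, $J=[t,t+\eps^2]$, $U=U_s^\tau$ and $h=\|U\|_\infty$, and again call the members of $\AAA_s$ founders. We work on the event of Lemma~\ref{lem:conc} for $U$. There, $U$ oscillates by $o(1)$ over distances $O(\eps)$, and $P_\sigma^*U=U+o(1)$ uniformly for $\sigma\le2\eps^2$.

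\medskip\noindent\emph{Step 1: Bad cells.}
For $v\in J$ we have, uniformly in space,
\[
V_v^r=\e^{v-s}P^*_{r+v-t}V_s^\tau+O(\tau r^{-d/2})=Q_rU+o(1).
\]
Therefore $\df_v\le h-\la\beta_v^n,Q_{2r}U\ra+o(1)$. Call a cell \emph{low} if it contains a point where $U\le(1-5\eta)h$, and \emph{rough} if it contains a point where $|Q_{2r}U-U|>\eta^2$. A cell is \emph{bad} if it is low or rough. With $B$ the union of the bad cells,
\begin{equation}\label{eq:defect}
\df_v\le C\eta+C\1_{\{h\ge\eta\}}\beta_v^n(B)+o(1),\qquad v\in J .
\end{equation}

There are few rough cells. For $\sigma\ge\sqrt r$, \eqref{eq:hk} shows that $p_\sigma(x,\cdot)$ is within $Cr^{1/4}$ in $L^1$ of $Q_{\sqrt r}\gamma$, for some probability measure $\gamma$. Hence $\|(Q_{2r}-I)p_\sigma(x,\cdot)\|_1\le Cr^{1/4}$. Inserting this in the definition of $V_s^\tau$, and bounding the last $\sqrt r$ time units trivially, gives $\|(Q_{2r}-I)V_s^\tau\|_1\le Cr^{1/4}$. Throughout a rough cell, $|(Q_{2r}-I)V_s^\tau|\ge\eta^2/2$. So there are at most $C_\eta r^{1/4}\eps^{-d}$ rough cells.

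Let $G\in\FF_s$ be the event that, in addition, $h\ge\eta$ and $\|Q_\delta U\|_\infty\ge h-\eta^2/2$. On $G$, Markov's inequality shows that $\{U\ge(1-\eta)h\}$ has mass at least $1/2$ under a translate of $q_\delta$. So this set intersects at least $c_\delta\eps^{-d}$ cells, which we call \emph{high}. We will prove
\begin{equation}\label{eq:bad}
\E\Big[\1_G\frac1{|J|}\int_J\beta_v^n(B)\D v\Big]\to0 .
\end{equation}
Granted this, integrate \eqref{eq:defect} over $s$ and use Lemma~\ref{lem:plateau} and $\E\df_v\le C$. We get $\limsup_n\E\int_0^T\df_v\D v\le C\eta+C\eta^{-2}\sqrt\delta$. Letting $\delta\to0$ and then $\eta\to0$ proves the proposition. From now on we work on $G$.

\medskip\noindent\emph{Step 2: A reference level.}
Put $\pi(m,j)=\e^{-m}m^j/j!$ and $m_0=(1-3\eta)h\lambda$. Let $K$ be the largest integer such that
\[
N:=\eps^{-d}\pi(m_0,K)\ge1+\nu .
\]
Here $n^{-2}\le\eps^d(1+\nu)\le n^{-1/(2d)}$ and $n^{-o(1)}\le m_0\le C\log n$. By Stirling's formula, $\pi(m_0,\lceil(1+c_0)m_0\rceil)\ge n^{-o(1)}\e^{-c_0^2m_0}$, which exceeds $n^{-1/(2d)}$ for a small constant $c_0$. So $K$ exists. Using also $(m_0/\e j)^j\le\pi(m_0,j)\le(\e m_0/j)^j$ for $j\ge m_0$, we find, for large $n$,
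\begin{equation}\label{eq:K}
(1+c_0)m_0\le K\le C\log n,\qquad K\ge\frac{c\log n}{\log\log n+\log^+(1/\lambda)}\longrightarrow\infty .
\end{equation}
For small $\eta$ it follows that
\begin{equation}\label{eq:tilt}
\frac{\partial\log\pi(m,j)}{\partial\log m}=j-m\in[cK,2K]\qquad\text{for }m\le(1+\eta)h\lambda,\ j\in\{K,K+1\}.
\end{equation}

\medskip\noindent\emph{Step 3: Bad cells are rarely crowded.}
Let $\Gamma^+$ be the cube concentric with $\Gamma$ of volume $(1+\eta/2)\eps^d$. For $v\in[t,t+2\eps^2]$, let $\bar\kappa_v(\Gamma)$ be the number of particles in $\Gamma^+$ at time $v$ in the free system started at $s$. Take $m=(1-4\eta)h\lambda$ for low cells and $m=(1+\eta)h\lambda$ for the other bad cells. For $j\in\{K,K+1\}$, apply Lemma~\ref{lem:free} with $1+z=j/m$. Since $z\le n^{o(1)}$ and $g\le2\tau$, the parameter $m_\Gamma$ provided by the lemma satisfies $m_\Gamma\le m$ and $\sum_\Gamma m_\Gamma\le Cn$. We get
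\[
\p(\bar\kappa_v(\Gamma)\ge i\mid\FF_s)\le m_\Gamma\,\e^{j-m}(m/j)^{i-1},\qquad i\ge j .
\]
Sum over $i$ and use Stirling's formula. The conditional mean of $\bar\kappa_v(\Gamma)\1_{\{\bar\kappa_v(\Gamma)\ge j\}}$ is then at most $CK^3(m_\Gamma/m)\pi(m,j)$. The ratios $m_\Gamma/m$ sum to at most $C_\eta\eps^{-d}$ over the low cells, and to at most $C_\eta r^{1/4}\eps^{-d}$ over the rough cells. By \eqref{eq:tilt},
\begin{equation}\label{eq:upper}
\sum_{\Gamma\text{ bad}}\E\big[\bar\kappa_v(\Gamma)\1_{\{\bar\kappa_v(\Gamma)\ge j\}}\mid\FF_s\big]\le\omega\,\eps^{-d}\pi(m_0,j),\qquad\omega=C_\eta K^3\big(\e^{-c\eta K}+r^{1/4}\e^{C\eta K}\big).
\end{equation}
If $\eta$ is small, \eqref{eq:K} shows that $K\omega\to0$ uniformly on $G$.

\medskip\noindent\emph{Step 4: Levels above $K$.}
For $j=K+1$, the right-hand side of \eqref{eq:upper} is at most $\omega(1+\nu)$. If $\nu\le1$, the probability that some bad cell holds more than $K$ particles at time $v$ is thus at most $2\omega$.

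If $\nu>1$, let $S$ be the number of events in $J$ whose victim lies in a bad cell $\Gamma$ holding more than $K$ particles. After such an event, the victim and $K$ of its companions all stay in $\Gamma^+$ for a time $\eps^2/K$ with probability at least $1-CK\e^{-c\eta^2K}\ge1/2$. During that time the victim contributes $1$ to $\bar\kappa_v(\Gamma)\1_{\{\bar\kappa_v(\Gamma)>K\}}$. Different events have different victims, so integrating \eqref{eq:upper} over $[t,t+2\eps^2]$ gives
\[
\frac{\eps^2}{2K}\,\E[S\mid\FF_s]\le4\eps^2\omega\nu .
\]
The compensator of $S$ is $n\int_J\beta_v^n(B)\1_{\{\text{level}>K\}}\D v$. In both cases, therefore, the levels above $K$ contribute $O(K\omega)=o(1)$ to \eqref{eq:bad}.

\medskip\noindent\emph{Step 5: Levels up to $K$.}
Fix $v\in J$. We show that, with probability tending to one on $G$, at least $N$ cells hold $K$ or more living particles at time $v$. On this event, a level at most $K$ equals $K$. Then $\beta_v^n(B)$ is at most $N^{-1}$ times the number of bad cells with $K$ particles. By \eqref{eq:upper} with $j=K$, this has conditional mean at most $\omega$, and \eqref{eq:bad} follows.

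Let $Z$ be the number of cells holding at least $K$ founders at time $v$. Given $\FF_s$, the number of founders in a high cell is a sum of independent Bernoulli variables. Their parameters are at most $p_*=C\lambda/\log^3n$, and their sum $m$ lies in $[(1-2\eta)h\lambda,(1+\eta)h\lambda]$. This number equals $K$ with probability at least
\[
\e^{-m-mp_*}\frac{(m-Kp_*)^K}{K!}=(1-o(1))\,\pi(m,K),
\]
because $mp_*\to0$ and $K^2p_*/m\to0$. By \eqref{eq:tilt}, $\E[Z\mid\FF_s]\ge c_\delta\e^{c\eta K}N$. The occupation numbers of independently placed, not necessarily identically distributed, balls are negatively associated~\cite{DR}. So increasing functions of different cell counts have nonpositive covariance, and $\mathrm{Var}(Z\mid\FF_s)\le\E[Z\mid\FF_s]$. Hence $Z\ge\frac12c_\delta\e^{c\eta K}N$ with probability tending to one.

Let $Z'$ be the number of these cells that contain a founder removed by time $v$. It remains to show that $\1_GZ'/(\e^{c\eta K}(1+\nu))\to0$ in probability. Put $\lambda_*=\exp(-(\log n)^{1/3})$. If $\lambda\ge\lambda_*$, then $K\ge c(\log n)^{2/3}$ by \eqref{eq:K}, and it suffices to count all events:
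\[
\E Z'\le2n\tau=2\nu(\log^3n/\lambda)^{2/d}\le\nu\exp\big(C(\log n)^{1/3}\big).
\]

If $\lambda<\lambda_*$, assign each cell counted by $Z'$ to the first of its founders to be removed. Suppose that this happens at time $v'$. Then $K-1$ other members of $\AAA_{v'-}$ share the cell of this victim at time $v$. Let $\rho=\eps\vee\sqrt{v-v'}$ and $R=\rho/\eps$. We claim that w.o.p.\ $\kappa^*_{v'}(\rho)\le CKR^{d/2}$ on $G$. If $R^d\le\lambda^{-1/2}$, then \eqref{eq:occ} with $z=\lambda^{-1/2}$ and \eqref{eq:K} give $\kappa_{v'}^*(\rho)\le C\log n/\log(1/\lambda)\le CK$. Otherwise, $\rho^2\le2\tau$ gives $\kappa_{v'}^*(\rho)\le C\log^3n\le R^{d/2}$. By \eqref{eq:nb}, a cell is thus assigned to the event at time $v'$ with probability at most
\[
\min\big\{1,(CR^{-d/2})^{K-1}\big\}\le C'R^{-4}.
\]
Integrating against $n\D v'$ gives $\E[\1_GZ']\le C\nu+o(1)$. Since $K\to\infty$, this is enough.
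\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Existence and uniqueness were proved in Section~\ref{sec:pde}. In each case we first show that, for all $t\le T$ and $\varphi\in\CC_c^\infty(\R^d)$,
\begin{equation}\label{eq:fdd}
\la\mu_t^n,\varphi\ra\to\la u_t,\varphi\ra,\qquad\int_0^t\la\beta_s^n,\varphi\ra\D s\to\int_0^t\la\beta_s,\varphi\ra\D s\qquad\text{in probability.}
\end{equation}

\emph{Case (i).} By \eqref{eq:equiv}, and after passing to subsequences, we may apply Proposition~\ref{prop:comp}. For the sequence $r$ that it provides,
\[
\E\|V_0^r-u_0\|_2^2\le\frac C{nr^{d/2}}+\|P_r^*u_0-u_0\|_2^2\to0 .
\]
Proposition~\ref{prop:stab} then gives $\E\sup_{t\le T}\|V_t^r-u_t\|_2^2\to0$. Since $P_r\varphi\to\varphi$ uniformly, Lemma~\ref{lem:conc} yields the first part of \eqref{eq:fdd}. Comparing \eqref{eq:weak} for $V^r$ and for $u$ yields the second.

\emph{Case (ii).} Let $U=U^\tau$ and $V=V^\tau$ with $\tau=n^{-1/d}$. By Lemmas~\ref{lem:conc} and~\ref{lem:pow}, we can fix $M$ such that $\RR(u_s)=\RR_M(u_s)$ and, w.o.p., $\RR(U_s)=\RR_M(U_s)$. Proposition~\ref{prop:small} holds on every horizon, so by uniform approximation it extends to test functions $\psi(s,x)$ that are continuous and vanish at spatial infinity. For $t>0$ let
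\[
\Delta_t=(U_t-V_t)+\e^t\big(P^*_{t+\tau}\mu_0^n-P_t^*u_0\big)-\int_0^t\e^{t-s}\big(P^*_{t-s+\tau}\beta_s^n-P^*_{t-s}\RR_M(U_s)\big)\D s .
\]
Omitting $s>t-\delta$ from the integral changes $\Delta_t$ by at most $C\delta$ in $L^1$. After this omission, each of the three terms tends to $0$ in mean at every point $y$. This follows from Lemma~\ref{lem:conc}, from the law of large numbers, and from Proposition~\ref{prop:small} with $\psi(s,x)=\e^{t-s}p_{t-s}(x,y)$, respectively. Moreover, $\E U_s=\E V_s$ and $0\le\RR_M(U_s)\le CU_s$ show that the mean modulus of each term is at most $CQ_{4t}u_0(y)$. By dominated convergence, $\E\|\Delta_t\|_1\to0$, boundedly in $t$. Since
\[
U_t-u_t=\Delta_t-\int_0^t\e^{t-s}P^*_{t-s}\big(\RR_M(U_s)-\RR_M(u_s)\big)\D s,
\]
Gronwall's lemma gives $\E\|U_t-u_t\|_1\to0$. Together with Proposition~\ref{prop:small}, this proves \eqref{eq:fdd}.

\emph{Conclusion.} By It\^o's formula, $\la\mu_t^n,\varphi\ra$ is the sum of a process with a deterministic Lipschitz constant $C_\varphi$ and a martingale of variance $O(1/n)$. Hence both limits in \eqref{eq:fdd} are uniform in $t\le T$. Every subsequence has a further subsequence along which they hold almost surely, for all $T$ and for a countable family of $\varphi$ that is dense in $\CC_0(\R^d)$. The measures $u_t(x)\D x$, $t\le T$, form a tight family of probability measures, and $\beta^n$ and $\beta$ both give mass $T$ to $[0,T]\times\R^d$. So vague convergence improves to weak convergence, uniformly in $t\le T$ for $\mu^n_t$. This is convergence in $\DD([0,\infty),\MM_1)\times\MM_{\nearrow1}$.
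\end{proof}

\begin{thebibliography}{BBNP22}
\bibitem[AGG89]{AGG} R.~Arratia, L.~Goldstein and L.~Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17, 1989.
\bibitem[AMS26]{AMS} R.~Atar, L.~Mytnik and D.~T.~Schickentanz. Trimmed branching Brownian motion with discontinuous drift. arXiv:2611.26579, 2026.
\bibitem[AMW26]{AMW} R.~Atar, L.~Mytnik and G.~Wolansky. Trimmed branching random walk and a free obstacle problem. arXiv:2601.21054, 2026.
\bibitem[Bay26]{Bay} I.~Bayramoglu. Minimum-spacing midpoints and their application to mode estimation. arXiv:2612.18415, 2026.
\bibitem[BBNP22]{BBNP} J.~Berestycki, \'E.~Brunet, J.~Nolen and S.~Penington. Brownian bees in the infinite swarm limit. \emph{Ann. Probab.} 50, 2022.
\bibitem[BBP19]{BBP} J.~Berestycki, \'E.~Brunet and S.~Penington. Global existence for a free boundary problem of Fisher--KPP type. \emph{Nonlinearity} 32, 2019.
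\bibitem[DFPS19]{DFPS} A.~De~Masi, P.~A.~Ferrari, E.~Presutti and N.~Soprano-Loto. Hydrodynamics of the $N$-BBM process. In \emph{Stochastic Dynamics Out of Equilibrium}, Springer, 2019.
\bibitem[DR98]{DR} D.~Dubhashi and D.~Ranjan. Balls and bins: a study in negative dependence. \emph{Random Structures Algorithms} 13:99--124, 1998.
\bibitem[DST16]{DST} L.~Decreusefond, M.~Schulte and C.~Th\"ale. Functional Poisson approximation in Kantorovich--Rubinstein distance with applications to U-statistics and stochastic geometry. \emph{Ann. Probab.} 44, 2016.
\bibitem[FH21]{FH} F.~Flandoli and R.~Huang. The KPP equation as a scaling limit of locally interacting Brownian particles. arXiv:2101.01031, 2021.
\bibitem[KSC78]{KSC} V.~F.~Kolchin, B.~A.~Sevast'yanov and V.~P.~Chistyakov. \emph{Random Allocations}. Winston, 1978.
\bibitem[KVV90]{KVV} R.~M.~Karp, U.~V.~Vazirani and V.~V.~Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{Proc. 22nd ACM Symposium on Theory of Computing}, 1990.
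\bibitem[MPZ20]{MPZ} S.~Menozzi, A.~Pesce and X.~Zhang. Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift. arXiv:2006.07158, 2020.
\bibitem[Szn87]{Szn} A.-S.~Sznitman. Propagation of chaos for a system of annihilating Brownian spheres. \emph{Comm. Pure Appl. Math.} 40, 1987.
\bibitem[Ver80]{Ver} A.~Yu.~Veretennikov. On strong solutions and explicit formulas for solutions of stochastic integral equations. \emph{Mat. Sb.} 111(153), 1980.
\end{thebibliography}

\end{document}
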